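\documentclass[letterpaper,journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\hx}{\hat{\mathbf{x}}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\hs}{\hat{\mathbf{s}}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\mc}{\mathcal}
\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sign}{sign}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\title{Near-Convexity of Injection Regions\\ of Meshed Power Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study the injection region of a power network of arbitrary topology. On trees, Zhang and Tse showed that the region and its convex hull have the same Pareto-front. This fails on meshed networks, and we determine by how much. Suppose that every line has both resistance and reactance, that its angle limit is below its impedance angle and the complementary angle, and that squared voltage magnitudes are confined to $1\pm\delta$. We show that every point of the convex hull is dominated by an AC operating point, up to a relative mismatch $\eps$, once the voltage and line limits are widened by a margin $O(\delta^2\log^2(1/\eps))$. The constant does not depend on the size, topology or loading of the network. In the same approximate sense, every KKT point with nonnegative prices is globally optimal, and successive linearization reaches the optimal cost in $O(1/\eps)$ steps. The margin is optimal up to one logarithm: a single cycle can require $\Omega(\delta^2\log(1/\eps))$. Bringing both margin and mismatch below a small multiple of $\delta^2$ is NP-hard.
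\end{abstract}

\section{Introduction}
The optimal power flow (OPF) problem asks for the cheapest way to serve the loads of a network within its voltage and line limits. Power is quadratic in voltage, so the problem is not convex. It can have several local optima \cite{Bukhsh}, and its feasibility is NP-hard to decide on trees \cite{Lehmann} and strongly NP-hard in general \cite{BV}. Experience is much better than these results suggest. Local solvers routinely return costs very close to certified lower bounds \cite{LL,Gopinath,MH}.

For trees there is a geometric explanation. The {\em injection region} is the set of bus power injections that a network can realize. Zhang and Tse \cite{ZT} proved that, if certain lower bounds on bus powers are absent, the injection region of a tree and its convex hull have the same Pareto-front. Related conditions were found in \cite{Bose,LTZ,Gan}. Zhou and Low \cite{ZL} showed that a condition of this kind also excludes spurious local optima.

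Zhang and Tse left open what the analogous statement is for networks with cycles, where they treated the convex hull of lossless cycles and some related networks. Exact relaxations are known for resistive networks \cite{LL}, for networks with a phase shifter on every line outside a spanning tree \cite{FL,SL}, and for certain networks whose cycles are triangles \cite{MSL}; see \cite{Low,MH} for surveys. Bounded treewidth admits an approximation scheme \cite{BM}. On general networks, convex restrictions give feasible points \cite{Lee} and sequential linear programming works well \cite{MM}, but neither comes with an a priori bound on the distance to the global optimum. Exact convexity is false in general \cite{LH}. The question that remains is quantitative: how far from convex can a meshed network be, and does this distance grow with its size?

We answer this question for lossy networks with limited angle differences and a narrow voltage band, of half-width $\delta$. We widen the voltage and line limits by a {\em margin} $m$, and we tolerate a total power mismatch of $\eps$ times the total line admittance. A margin of order $\delta^2\log^2(1/\eps)$ then gives the following on every topology.
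\begin{itemize}
\item Each point of the convex hull of the original injection region is dominated by an actual operating point (Theorem~\ref{thm:main}).
\item Each KKT point with nonnegative prices costs no more than the original global optimum, up to the value of the mismatch (Theorem~\ref{thm:kkt}).
\item This cost is reached by solving $O(1/\eps)$ linearized problems, whatever the number of buses (Theorem~\ref{thm:alg}).
\end{itemize}
The margin is of second order, so relative to the band it vanishes as the band narrows. Variable voltage magnitudes, reactive power upper bounds and congested lines are all allowed. Theorem~\ref{thm:lower} shows that the order $\delta^2$ and at least one logarithm are necessary.

The logarithmic dependence on $\eps$ is essential to the result. Approximating each line separately leaves a mismatch of order $\delta^2$ times its admittance, and these mismatches add up. A feeder of $n$ unit lines with voltage drop $\delta$ can carry a total load of order $\delta/n$, while the sum of the line errors is of order $n\delta^2$. In our results a mismatch that is polynomially small in $n$ costs only a factor $\log^2 n$ in the margin.

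All three results follow from one geometric fact. After the limits are widened, the linearization of the AC equations at {\em any} operating point is an outer approximation of the whole injection region (Theorem~\ref{thm:tangent}). This is an approximate form of invexity \cite{Hanson}, a notion studied in \cite{BH} for OPF with two degrees of freedom. We prove it by moving the voltages along the logarithm of the complex prices. The use of a logarithm as a test function goes back to Moser \cite{Moser}.

These guarantees are asymptotic in $\delta$. Our constants are too large to give a numerical guarantee for a band of $\pm5\%$. For that purpose we also give an explicit bound that can be evaluated at a computed solution (Proposition~\ref{prop:cert}).

Section~\ref{sec:model} sets up the model, Section~\ref{sec:fixed} treats a single line and fixed magnitudes, Section~\ref{sec:mesh} contains the main results, and Section~\ref{sec:concl} concludes. The lower bounds are proved in the Appendices.

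\section{Model and Notations}\label{sec:model}
The network is connected and has $n$ buses. Line $e=(i,k)$ has admittance
\[
y_e=g_e-jb_e=|y_e|e^{-j\phi_e},\qquad g_e,b_e>0 .
\]
We write $\Upsilon=\sum_e|y_e|$. Shunts are discussed at the end of Section~\ref{sec:pareto}.

A state is a vector $\x=(\mathbf u,\boldsymbol\theta)$, with bus voltages $V_i=\sqrt{u_i}\,e^{j\theta_i}$ and angle zero at a reference bus. For $e=(i,k)$ put $\theta_e=\theta_i-\theta_k$ and
\[
S_{ik}=P_{ik}+jQ_{ik}=\bar y_e(u_i-V_i\bar V_k),\quad \ell_e=|V_i-V_k|^2 .
\]
The loss on the line is $g_e\ell_e$. The injection at bus $i$ is $S_i=P_i+jQ_i=\sum_{k\sim i}S_{ik}$, and $\bS(\x)\in\C^n$ is the vector of injections. Angles are real numbers, as in the usual polar formulation, so states whose phase winds around a cycle are not considered.

We identify $\C^n$ with $\R^{2n}$ and compare vectors componentwise. Let $\ip{\bl}{\s}=\sum_i\Real(\bar\lambda_is_i)$, so that $\Real\lambda_i$ and $\Imag\lambda_i$ are the prices of real and reactive power. Let $\|\s\|_+$ be the sum of the positive parts of the $2n$ components of $\s$. For a smooth function $\psi$, its linearization at $\x$ is
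\[
\psi^{\x}(\x')=\psi(\x)+D\psi(\x)(\x'-\x).
\]

\subsection{OPF Problem}
The operation constraints with margin $m\ge0$ are
\begin{subequations}\label{eq:lim}
\begin{align}
\underline u_i-m\le u_i&\le\overline u_i+m,\label{eq:u}\\
|\theta_e|&\le\gamma_e+m,\label{eq:th}\\
P_{ik}&\le\overline P_{ik}+m|y_e|,\label{eq:flow}\\
\ell_e&\le(w_e+m)^2 .\label{eq:loss}
\end{align}
\end{subequations}
These are the voltage, angle, line flow and thermal limits. Constraint \eqref{eq:flow} applies in both directions, $\gamma_e,w_e\ge0$, and $\overline P_{ik}$ and $w_e$ may be infinite. We use three sets of states.
\begin{itemize}
\item $\mc B(m)$ is the polytope defined by \eqref{eq:u} and \eqref{eq:th}.
\item $\mc X(m)$ is the set defined by all of \eqref{eq:lim}.
\item $\mc X^{\x}(m)$ is the polytope defined by \eqref{eq:lim} with $P_{ik}$ and $\ell_e$ replaced by $P_{ik}^{\x}$ and $\ell_e^{\x}$.
\end{itemize}
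The injection region is $\mc S(m)=\bS(\mc X(m))$. The problem OPF$(m)$ is
\[
J(m)=\min\{f(\bS(\x)):\ \x\in\mc X(m),\ \bS(\x)\in\mc C\},
\]
where $f$ is convex and differentiable, and the compact box $\mc C$ holds the bounds on bus powers. The original problem is OPF$(0)$.

We make two assumptions, with parameters $\delta\ge0$ and $\kappa>0$.
\begin{itemize}
\item[(A1)] $1-\delta\le\underline u_i\le\overline u_i\le1+\delta$ at every bus.
\item[(A2)] $\gamma_e+\kappa\le\phi_e\le\frac\pi2-\gamma_e-\kappa$ on every line.
\end{itemize}
Assumption (A2) says that the angle limit stays below both $\arctan(X/R)$ and $\arctan(R/X)$. It is mild when resistance and reactance are comparable, as in distribution networks. Angle conditions of this type were used for trees in \cite{LTZ}. The $R/X$ ratios may differ between lines, and the magnitudes $|y_e|$ are arbitrary.

The {\em admissible prices} form the sector
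\[
\Lambda=\{\lambda\ne0:\ |\arg(\lambda y_e)|\le\tfrac\pi2-\gamma_e-\kappa\ \text{ for all }e\}.
\]
It is convex and has opening less than $\pi$. By (A2) it contains every nonzero $\lambda$ with $\Real\lambda,\Imag\lambda\ge0$. Throughout, $\sigma=\sin(\kappa/2)$, and $C$ denotes a constant that depends only on $\kappa$ and may change from line to line.

\section{Networks with Fixed Voltage Magnitudes}\label{sec:fixed}
We begin with a computation on one line. It settles the case of fixed magnitudes and identifies the term that obstructs convexity in general.

Fix $e=(i,k)$ and two complex weights $\mu_i,\mu_k$, and let
\[
F(\x)=\Real\big[\bar\mu_i(u_i-V_i\bar V_k)+\bar\mu_k(u_k-V_k\bar V_i)\big].
\]
The weights $(\lambda_iy_e,\lambda_ky_e)$ give the contribution of the line to $\ip{\bl}{\bS(\x)}$. The weights $(y_e,0)$ give $P_{ik}$, and $(1,1)$ give $\ell_e$. Put
\[
r=|V_i||V_k|,\quad \tau=\log(|V_i|/|V_k|),\quad z=\tau+j\theta_e .
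\]
Then
\begin{align*}
F&=u_i\Real\mu_i+u_k\Real\mu_k-rH(\theta_e),\\
H(\theta)&=\Real(\bar\mu_ie^{j\theta}+\bar\mu_ke^{-j\theta}).
\end{align*}
Dots denote derivatives of $H$, so $\ddot H=-H$. Primes denote quantities evaluated at a second state $\x'$.

\begin{lem}\label{lem:line}
If $H\ge\underline H>0$ between $\theta_e$ and $\theta_e'$, then
\[
F(\x')-F^{\x}(\x')\ge\frac{r'\underline H}{2}|z'-z|^2-|r'-r||\dot H(\theta_e)||z'-z| .
\]
\end{lem}
\begin{IEEEproof}
The linearization of $r=\sqrt{u_iu_k}$ at $\x$ takes the value $\frac r2(u_i'/u_i+u_k'/u_k)=r'\cosh(\tau'-\tau)$ at $\x'$. With $\eta=\theta_e'-\theta_e$, this gives
\begin{align*}
F(\x')-F^{\x}(\x')={}&-r'\big[H(\theta_e')-H(\theta_e)-\dot H(\theta_e)\eta\big]\\
&+r'H(\theta_e)\big[\cosh(\tau'-\tau)-1\big]\\
&-(r'-r)\dot H(\theta_e)\eta .
\end{align*}
The first term is at least $r'\underline H\eta^2/2$, because $\ddot H=-H$. The second is at least $r'\underline H(\tau'-\tau)^2/2$.
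\end{IEEEproof}

Assume now that $\delta\le\min(1/8,\kappa/2)$, and let
\[
\mc D=\{\x:\ |u_i-1|\le2\delta\ \ \forall i,\ \ |\theta_e|\le\gamma_e+\kappa/2\ \ \forall e\}.
\]
This convex set contains $\mc B(m)$ for $m\le\delta$. On $\mc D$ we have $r\in[\frac34,\frac54]$, $|\tau|\le0.26$, $|\theta_e|\le\pi/4$ and $|z|\le1$. Each of $P_{ik}$, $Q_{ik}$ and $|y_e|\ell_e$ depends only on $(u_i,u_k,\theta_e)$. On $\mc D$, its value and its first two derivatives in these variables are bounded by $C|y_e|$.

Call the weights admissible if they are not both zero and each nonzero one has $|\arg\mu|\le\frac\pi2-\gamma_e-\kappa$. The three examples above are admissible when $\lambda_i,\lambda_k\in\Lambda$. Define
\[
W=|\mu_i|+|\mu_k|,\quad G=\frac{|\mu_i-\mu_k|^2}{W},\quad E=W|z|^2 .
\]
Thus $G$ measures the price difference across the line, and $E$ measures its priced loss at $\x$.

For admissible weights, $H\ge\sigma W$ on $\mc D$. Also $\dot H(0)=\Imag(\mu_i-\mu_k)$ and $|\ddot H|\le W$, so $\dot H(\theta_e)^2\le2W(G+E)$. For $\x,\x'\in\mc D$ we have $|r'-r|\le4\delta$ and
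\[
4\delta|\dot H||z'-z|\le\frac{\sigma W}{8}|z'-z|^2+\frac{32\delta^2\dot H^2}{\sigma W}.
\]
With $\xi=64\delta^2/\sigma$, Lemma~\ref{lem:line} therefore gives
\begin{equation}\label{eq:key}
F^{\x}(\x')\le F(\x')-\frac{\sigma W}{4}|z'-z|^2+\xi\,(G+E).
\end{equation}

When $\delta=0$, inequality \eqref{eq:key} says that all flows and losses are convex in the angles. An average of feasible states is then feasible, and its injection is at most the average injection. So on every topology the region and its convex hull have the same Pareto-front.

When $\delta>0$, the term $(r'-r)\dot H\eta$ spoils convexity. Physically, changing the voltage level on part of a loop diverts flow around the loop. Averaging states now leaves a mismatch of order $\delta^2\Upsilon$. The next section removes almost all of it.

\section{Meshed Networks}\label{sec:mesh}
\subsection{Pareto-Front of the Injection Region}\label{sec:pareto}
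\begin{thm}\label{thm:main}
For every $\kappa>0$ there is a constant $C_\kappa$ with the following property. Let a network of any size and topology satisfy (A1) and (A2), let $0<\eps\le\frac12$, and let
\begin{equation}\label{eq:margin}
C_\kappa\,\delta^2\log^2(1/\eps)\le m\le\delta .
\end{equation}
Then for every $\s\in\conv\mc S(0)$ there is a state $\x\in\mc X(m)$ with
\[
\|\bS(\x)-\s\|_+\le\eps\Upsilon .
\]
\end{thm}
Up to the tolerance, the Pareto-front of $\conv\mc S(0)$ thus lies between those of $\mc S(0)$ and $\mc S(m)$. Any upper bounds on real or reactive bus powers that hold for $\s$ are inherited by $\bS(\x)$, up to the same tolerance. Condition \eqref{eq:margin} allows $\eps$ as small as $\exp(-1/\sqrt{C_\kappa\delta})$.

We first prove a statement about linearizations.

\begin{thm}\label{thm:tangent}
Under the hypotheses of Theorem~\ref{thm:main}, for every $\x\in\mc B(m)$ and every $\s\in\conv\mc S(0)$ there is $\hx\in\mc X^{\x}(m)$ with $\|\bS^{\x}(\hx)-\s\|_+\le\eps\Upsilon$.
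\end{thm}
\begin{IEEEproof}
We use the following claim, which treats one price vector at a time. The {\em ratio} of $\bl$ is $\max_i|\lambda_i|/\min_i|\lambda_i|$.

\begin{claim}\label{clm}
There is $C_1=C_1(\kappa)$ such that the following holds whenever $\rho\ge2$ and $C_1\delta^2\log^2\rho\le m\le\delta$. For every $\x\in\mc B(m)$ and every $\bl\in\Lambda^n$ of ratio at most $\rho$, there is a vector $\bd$ such that all $\x'\in\mc X(0)$ satisfy
\[
\x'+\bd\in\mc X^{\x}(m),\qquad \ip{\bl}{\bS^{\x}(\x'+\bd)}\le\ip{\bl}{\bS(\x')}.
\]
\end{claim}

Assume the claim for the moment. Since $\mc X^{\x}(m)$ and $\|\cdot\|_+$ are convex, we may take $\s=\bS(\x')$ with $\x'\in\mc X(0)$. We have
\[
\|\bS^{\x}(\hx)-\s\|_+=\max_{\bl\in[0,1]^{2n}}\ip{\bl}{\bS^{\x}(\hx)-\s}.
\]
By the minimax theorem it suffices to find, for each $\bl\in[0,1]^{2n}$, a point $\hx\in\mc X^{\x}(m)$ that makes the inner product at most $\eps\Upsilon$.

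The derivative bounds on $\mc D$ give a constant $C_2\ge1$ such that $|\sum_i(P_i^{\x}(\hx)-P_i(\x'))|\le C_2\Upsilon$ for all $\x,\x',\hx\in\mc D$. Add the real number $\eps/C_2$ to each $\lambda_i$. The new prices lie in $\Lambda$ and have ratio at most $\rho=2C_2/\eps$. As $\log\rho\le C\log(1/\eps)$, the claim applies if $C_\kappa$ is large enough. It gives a point $\hx$ at which the inner product with the new prices is nonpositive. Returning to the old prices changes it by at most $\eps\Upsilon$.

We now prove the claim. If $\delta=0$, take $\bd=0$ and use \eqref{eq:key}. Otherwise a large $C_1$ forces $\delta\le\min(1/8,\kappa/2)$, so $\x,\x'\in\mc D$. On each line take the weights $(\lambda_iy_e,\lambda_ky_e)$. We construct a short vector $\bd$, the same for all lines, such that on every line
\begin{equation}\label{eq:goal}
DF(\x)\bd\le-\xi\,(G+E).
\end{equation}
This cancels the error in \eqref{eq:key}. The vector combines two directions, one that gains $E$ and one that gains $G$.

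{\em Step 1: raising the voltage.} Let $\bd_1=(\mathbf 1,-\boldsymbol\theta)$. The function $F$ is homogeneous of degree one in $\mathbf u$, so $F(\x)=DF(\x)(\mathbf u,\mathbf 0)$. Hence $DF(\x)\bd_1$ is the value of $F^{\x}$ at the flat state $(\mathbf 1,\mathbf 0)\in\mc D$. Both $F$ and $z$ vanish at that state, so \eqref{eq:key} gives
\begin{equation}\label{eq:d1}
DF(\x)\bd_1\le-\frac\sigma4E+\xi\,(G+E).
\end{equation}

{\em Step 2: following the logarithm of the prices.} Using the principal logarithm, put
\[
\chi_i=-\overline{\log\big(\lambda_i/\min\nolimits_l|\lambda_l|\big)},\qquad R=\log\rho+\pi .
\]
Then $|\chi_i|\le R$. Let $\bd_2$ be the direction in which $\log V_i$ changes at rate $\chi_i$. Its components are $2u_i\Real\chi_i$ for $u_i$ and $\Imag\chi_i$ for $\theta_i$. We subtract a constant from the angle components to keep the reference angle zero.

Write $\Delta\lambda=\lambda_i-\lambda_k$, and define $\Delta\mu$ and $\Delta\chi$ in the same way. We have $F=rK(z)$, where
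\[
K(z)=e^{\tau}\Real\mu_i+e^{-\tau}\Real\mu_k-H(\theta_e).
\]
Here $K(0)=0$ and $DK(0)\zeta=\Real(\zeta\,\Delta\mu)$. The Hessian of $K$ has norm at most $2W$ on the segment from $0$ to $z$. Therefore
\begin{equation}\label{eq:K}
\begin{aligned}
|K(z)|&\le|\Delta\mu||z|+W|z|^2=\sqrt{GE}+E,\\
|DK(z)\zeta-\Real(\zeta\,\Delta\mu)|&\le2W|z||\zeta| .
\end{aligned}
\end{equation}
Along $\bd_2$, the quantity $r$ changes at rate $r\Real(\chi_i+\chi_k)$ and $z$ at rate $\Delta\chi$. So
\begin{equation}\label{eq:dF}
DF(\x)\bd_2=r\big[\Real(\chi_i+\chi_k)K(z)+DK(z)\Delta\chi\big].
\end{equation}

Let $\lambda(t)$, $0\le t\le1$, be the segment from $\lambda_k$ to $\lambda_i$. It lies in $\Lambda$, so $\Real(y_e\lambda(t))\ge\sigma|y_e||\lambda(t)|$. Since $\log\lambda_i-\log\lambda_k=\Delta\lambda\int_0^1dt/\lambda(t)$,
\begin{align}
\Real(\Delta\chi\,\Delta\mu)&=-|\Delta\lambda|^2\int_0^1\frac{\Real(y_e\lambda(t))}{|\lambda(t)|^2}\,dt\nonumber\\
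&\le-\frac{\sigma|y_e||\Delta\lambda|^2}{|\lambda_i|+|\lambda_k|}=-\sigma G .\label{eq:log}
\end{align}
Next,
\begin{equation}\label{eq:chi}
|\Delta\chi|\le8R|\Delta\mu|/W .
\end{equation}
To see this, let $M=\max(|\lambda_i|,|\lambda_k|)$. If $|\Delta\lambda|\le M/2$, then $|\lambda(t)|\ge M/2$, and $|\Delta\chi|\le2|\Delta\lambda|/M\le4|\Delta\mu|/W$. Otherwise $|\Delta\mu|/W\ge1/4$, and $|\Delta\chi|\le2R$ suffices.

By \eqref{eq:K}, \eqref{eq:log} and \eqref{eq:chi}, the bracket in \eqref{eq:dF} is at most
\[
-\sigma G+18R\sqrt{GE}+2RE\le-\frac\sigma2G+\frac{163R^2}{\sigma}E .
\]
Since $\frac34\le r\le\frac54$, we obtain
\begin{equation}\label{eq:d2}
DF(\x)\bd_2\le-\frac{3\sigma}{8}G+\frac{204R^2}{\sigma}E .
\end{equation}

{\em Step 3: combining the directions.} Set
\[
\bd=a_1\bd_1+a_2\bd_2,\qquad a_1=\frac{2^{13}R^2\xi}{\sigma^3},\qquad a_2=\frac{8\xi}{\sigma}.
\]
Let $m_0=2a_1$. Then $\xi\le m_0\le C\delta^2\log^2\rho$, so $m_0\le m\le1$ if $C_1$ is large. By \eqref{eq:d1} and \eqref{eq:d2}, $DF(\x)\bd$ is at most
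\[
(a_1-3)\xi G+\Big(a_1-\frac{(2048-1632)R^2}{\sigma^2}\Big)\xi E .
\]
As $a_1\le1$, this proves \eqref{eq:goal}. Adding \eqref{eq:key} gives $F^{\x}(\x'+\bd)\le F(\x')$. The sum over all lines is the inequality in the claim.

{\em Step 4: the limits.} The vector $\bd$ changes each $u_i$ by at most $a_1+\frac52Ra_2\le m_0$, and each $\theta_e$ by at most $a_1+2Ra_2\le m_0$. So $\x'+\bd\in\mc B(m)$.

For a flow limit, apply \eqref{eq:key} with the weights $(y_e,0)$, for which $G+E\le2|y_e|$. With the bound on the derivative of $P_{ik}$, this gives
\[
P_{ik}^{\x}(\x'+\bd)\le P_{ik}(\x')+Cm_0|y_e| .
\]
For a thermal limit use the weights $(1,1)$, for which $G=0$ and $E=2|z|^2$. By \eqref{eq:K}, $|D\ell_e(\x)\bd|\le Cm_0|z|$. Using \eqref{eq:key} and $|z|\le|z'|+|z'-z|$, we get
\begin{align*}
\ell_e^{\x}(\x'+\bd)&\le\ell_e(\x')-\tfrac\sigma2|z'-z|^2+Cm_0|z|\\
&\le\ell_e(\x')+Cm_0|z'|+Cm_0^2 .
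\end{align*}
Finally, $\ell_e(\x')=2r'(\cosh\tau'-\cos\theta_e')\ge|z'|^2/2$. So the last bound is at most $(\sqrt{\ell_e(\x')}+Cm_0)^2$. Taking $C_1$ large enough that $Cm_0\le m$ gives $\x'+\bd\in\mc X^{\x}(m)$.
\end{IEEEproof}

To pass from linearizations to the AC equations, we take damped steps with the usual step size of the Frank--Wolfe method \cite{FW,Jaggi}.

\begin{lem}\label{lem:steps}
Assume the hypotheses of Theorem~\ref{thm:main}, and let $\x_0\in\mc B(m)$. For $t=0,1,\dots$ suppose that $\hx_t$ and $\hs_t$ satisfy
\begin{equation}\label{eq:lp}
\hx_t\in\mc X^{\x_t}(m),\qquad\|\bS^{\x_t}(\hx_t)-\hs_t\|_+\le\eps\Upsilon .
\end{equation}
With $h_t=2/(t+2)$ and $\s_0=\hs_0$, put
\[
(\x_{t+1},\s_{t+1})=(1-h_t)(\x_t,\s_t)+h_t(\hx_t,\hs_t).
\]
Then for every $T\ge1$ we have $\x_T\in\mc B(m)$ and
\[
\|\bS(\x_T)-\s_T\|_+\le(\eps+C/T)\Upsilon .
\]
Moreover $\x_T$ violates \eqref{eq:flow} by at most $C|y_e|/T$, and \eqref{eq:loss} by at most $C/T$.
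\end{lem}
\begin{IEEEproof}
The iterates stay in $\mc B(m)$ by convexity. If $\psi$ is $P_{ik}$, $Q_{ik}$ or $|y_e|\ell_e$, Taylor's theorem gives
\[
\big|\psi(\x_{t+1})-(1-h_t)\psi(\x_t)-h_t\psi^{\x_t}(\hx_t)\big|\le Ch_t^2|y_e| .
\]
Let $v_t$ be any one of the following: $\|\bS(\x_t)-\s_t\|_+/\Upsilon-\eps$, the signed violation of \eqref{eq:flow} divided by $|y_e|$, or the signed violation of \eqref{eq:loss}. By \eqref{eq:lp},
\[
v_{t+1}\le(1-h_t)v_t+Ch_t^2 .
\]
Since $h_0=1$, induction gives $v_t\le4C/(t+2)$ for all $t\ge1$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:tangent}, we can satisfy \eqref{eq:lp} at every step with $\hs_t=\s$. The iterates have a limit point $\x$ in the compact set $\mc B(m)$. By Lemma~\ref{lem:steps}, $\x\in\mc X(m)$ and $\|\bS(\x)-\s\|_+\le\eps\Upsilon$.
\end{IEEEproof}

A shunt $y_{ii}$ adds the linear term $\bar y_{ii}u_i$ to $S_i$, and $\bd$ changes this term by at most $m|y_{ii}|$. The same proofs therefore give Theorems~\ref{thm:main} and~\ref{thm:tangent} with shunts, if $s_i$ is replaced by $s_i+(1+j)m|y_{ii}|$ in the conclusions.

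The theorem of Zhang and Tse \cite{ZT} is exact, needs neither (A1) nor (A2), and allows real power lower bounds at nonadjacent buses. Theorem~\ref{thm:main} gives up these features in exchange for arbitrary topology.

\subsection{Local Optima}
Let $\x^*$ be feasible for OPF$(m)$, and let $\s^*=\bS(\x^*)$. It is a KKT point with prices $\bl$ if and only if
\begin{itemize}
\item[(i)] $\s^*$ minimizes $f(\s)-\ip{\bl}{\s}$ over $\mc C$, and
\item[(ii)] $\x^*$ minimizes $\ip{\bl}{\bS^{\x^*}(\cdot)}$ over $\mc X^{\x^*}(m)$.
\end{itemize}
The $\lambda_i$ are the locational marginal prices. If $f$ is nondecreasing and no lower bound in $\mc C$ is active, then (i) forces $\bl\ge0$. The next theorem also covers fixed loads and other active lower bounds, provided the prices meet its hypotheses.

\begin{thm}\label{thm:kkt}
Assume (A1) and (A2), and let $\x^*$ be a KKT point of OPF$(m)$ with prices $\bl$.
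\begin{enumerate}
\item If $\bl\in\Lambda^n$ has ratio at most $\rho$, where $\rho\ge2$ and $C_1\delta^2\log^2\rho\le m\le\delta$, then $f(\s^*)\le J(0)$.
\item If $\bl\ge0$, $0<\eps\le\frac12$ and \eqref{eq:margin} holds, then $f(\s^*)\le J(0)+\eps\|\bl\|_\infty\Upsilon$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $\x'$ be feasible for OPF$(0)$, and let $\s'=\bS(\x')$. By (i) and (ii), every $\hx\in\mc X^{\x^*}(m)$ satisfies
\[
f(\s^*)-f(\s')\le\ip{\bl}{\s^*-\s'}\le\ip{\bl}{\bS^{\x^*}(\hx)-\s'}.
\]
In the first case choose $\hx$ by Claim~\ref{clm}. In the second choose it by Theorem~\ref{thm:tangent}.
\end{IEEEproof}

In the first case the proof also shows that $\ip{\bl}{\s^*}\le\ip{\bl}{\s}$ for all $\s\in\conv\mc S(0)$. So the operator's surplus covers any transmission rights that are simultaneously feasible for the original limits. This is revenue adequacy in the sense of Hogan \cite{Hogan}, at any such KKT point and on any topology.

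For a computed solution, Lemma~\ref{lem:line} gives an explicit bound that needs neither a margin nor (A2).

\begin{prop}\label{prop:cert}
Assume (A1) with $\delta<1$. Let $\x^*$ be a KKT point of OPF$(0)$ with prices $\bl$, and with multipliers $\nu_{ik}$ for \eqref{eq:flow} and $\omega_e$ for \eqref{eq:loss}. Define $H_e$ from the weights $(\lambda_i+\nu_{ik})y_e+\omega_e$ and $(\lambda_k+\nu_{ki})y_e+\omega_e$. If $\underline H_e=\min_{|\theta|\le\gamma_e}H_e(\theta)$ is positive on every line, then
\[
f(\s^*)-J(0)\le\frac{2\delta^2}{1-\delta}\sum_e\frac{\dot H_e(\theta_e^*)^2}{\underline H_e}.
\]
\end{prop}
\begin{IEEEproof}
Let $F_e$ correspond to these weights, and let $\x'$ be feasible. By (i) and complementary slackness,
\[
f(\bS(\x'))-f(\s^*)\ge\sum_e\big(F_e(\x')-F_e(\x^*)\big).
\]
Stationarity gives $\sum_eDF_e(\x^*)(\x'-\x^*)\ge0$. By Lemma~\ref{lem:line}, the remainder on line $e$ is at least $-(r'-r)^2\dot H_e^2/(2r'\underline H_e)$. Now use $|r'-r|\le2\delta$ and $r'\ge1-\delta$.
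\end{IEEEproof}

If no angle limit is active, stationarity in the angles says that the numbers $r_e\dot H_e(\theta_e^*)$ form a circulation. The bound then measures only a loop flow of prices, and on a tree it is zero.

\subsection{Successive Linearization}
Start from any $\x_0\in\mc B(m)$. At step $t$, minimize $f(\hs_t)$ over $\hs_t\in\mc C$ and $\hx_t$ subject to \eqref{eq:lp}, and then update as in Lemma~\ref{lem:steps}. Each step is a convex program, and it is a linear program if $f$ is linear.

\begin{thm}\label{thm:alg}
Assume the hypotheses of Theorem~\ref{thm:main}. If one of these programs is infeasible, then so is OPF$(0)$. Otherwise, after $T=\lceil C/\eps\rceil$ steps, $\s_T\in\mc C$, $\x_T\in\mc B(m)$, and
\[
f(\s_T)\le J(0),\qquad\|\bS(\x_T)-\s_T\|_+\le2\eps\Upsilon .
\]
The limits \eqref{eq:flow} and \eqref{eq:loss} hold up to $\eps|y_e|$ and $\eps$, respectively.
\end{thm}
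\begin{IEEEproof}
If $\x'$ is optimal for OPF$(0)$, then Theorem~\ref{thm:tangent} shows that $\hs_t=\bS(\x')$ is feasible at every step. So every program is feasible, with value at most $J(0)$. As $\s_T$ is a convex combination of the $\hs_t$, it lies in $\mc C$ and $f(\s_T)\le J(0)$. The rest is Lemma~\ref{lem:steps}.
\end{IEEEproof}

The actual injections may fall below the schedule $\s_T$. This is the usual over-satisfaction of loads. It is harmless when $f$ is nondecreasing and only upper bounds are imposed on bus powers.

Finite precision is enough. One may round the linearization of each line to accuracy $\eps|y_e|$ and loosen the linearized constraints by the same amounts. This adds only $O(\eps)$ to the error bounds in Lemma~\ref{lem:steps}. For linear costs, the running time is then polynomial in the input size and $1/\eps$.

\subsection{Necessity of the Margin}
\begin{thm}\label{thm:lower}
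There are absolute constants $\kappa,c,\delta_0>0$ such that the following hold for $0<\delta\le\delta_0$, with networks that satisfy (A1) and (A2).
\begin{enumerate}
\item For each $0<\eps\le\delta^4$ there is a network consisting of one cycle, and a point $\s\in\conv\mc S(0)$, with the following property. If $m\le\delta$ and some $\x\in\mc X(m)$ has $\|\bS(\x)-\s\|_+\le\eps\Upsilon$, then $m\ge c\,\delta^2\log(1/\eps)$.
\item Fix a rational $\delta$. Given a network of bounded degree, a cost $\sum_ic_iP_i$ with $1\le c_i\le9$, and a number $J^*$, it is NP-hard to distinguish $J(0)\le J^*$ from $J(c\delta^2)>J^*+c\delta^2\Upsilon$.
\end{enumerate}
\end{thm}
The first part shows that the margin in Theorem~\ref{thm:main} is optimal up to a factor $\log(1/\eps)$, and that the tolerance cannot be set to zero. The second shows that, unless P${}={}$NP, no polynomial-time algorithm has the guarantee of Theorem~\ref{thm:alg} with both $m$ and $\eps$ below a small multiple of $\delta^2$.

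Resistance is essential as well. For lossless lines, a variant of the cycle in the first part requires a margin of order $\min(\delta,\delta^4/\eps)$. The logarithm then becomes a power of $1/\eps$.

\section{Conclusion}\label{sec:concl}
We extended the convexity of the Pareto-front from trees to all topologies, in an approximate form whose error is determined up to a logarithm. When the lines are lossy and the angles are limited, the cycles of a network cost a margin of second order in the voltage band. The same margin makes KKT points with nonnegative prices globally optimal, and it lets successive linearization find the optimal cost. We leave open whether one or two logarithms are needed, and whether the a priori constants can be made small enough for the voltage bands used in practice.

\appendices
\section{Proof of Theorem \ref{thm:lower}, Part 1}
In both appendices every line has admittance $\beta(g-j)$ for some $\beta>0$. Here $g\le10^{-3}$ is a positive rational constant, fixed in Appendix~\ref{app:hard}. All angle limits are $0$ or $\delta$, so (A2) holds with $\kappa=g/4$ when $\delta\le g/4$. There are no flow or thermal limits, and implied constants are absolute. On such a line,
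\begin{equation}\label{eq:T}
P_{ik}=\beta\big(T+\tfrac g2\ell_e\big),\qquad P_{ki}=\beta\big(-T+\tfrac g2\ell_e\big),
\end{equation}
where
\[
T=\tfrac g2(u_i-u_k)+r\sin\theta_e=r(g\sinh\tau+\sin\theta_e).
\]

Let $N=\lfloor\log_2(g\delta^2/\eps)\rfloor$. Since $\eps\le\delta^4$, we have $N\ge\frac14\log_2(1/\eps)$ if $\delta_0$ is small. Take buses $0,\dots,3N$. Join $i$ to $i+1$ by a line with $\beta_i=2^{-\lfloor i/3\rfloor}$ and angle limit $\delta$. Close the cycle by a line from $0$ to $3N$ with $\beta=\eps$ and angle limit $0$. Require $u_0=u_{3N}=1$, and $|u_i-1|\le\delta$ elsewhere. Then $\Upsilon\le7$.

Define two states $\x^\pm\in\mc X(0)$. Put $u_i=1\pm\delta$ for $i\equiv1\pmod 3$ and $\theta_i=\mp\delta$ for $i\equiv2\pmod 3$. All other magnitudes are $1$ and all other angles are $0$. Let $\s$ be the average of $\bS(\x^+)$ and $\bS(\x^-)$, and let $\bar T_i$ be the average of $T$ on line $(i,i+1)$. Then $\bar T_i=0$ unless $i\equiv1\pmod 3$, in which case
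\[
\bar T_i=\tfrac12\big(\sqrt{1+\delta}-\sqrt{1-\delta}\big)\sin\delta\in[\delta^2/3,\delta^2].
\]
In both states the closing line carries nothing, and $\ell_e\le4\delta^2$ on all lines. Since $\sum_{l\ge i}\beta_l\le6\beta_i$, equation \eqref{eq:T} gives
\[
\sum_{k>i}\Real s_k\le\beta_i(-\bar T_i+24g\delta^2).
\]

Now let $\x$ be as in the theorem, and let $T_i$ be its value of $T$ on line $(i,i+1)$. Losses are nonnegative and the closing line carries at most $\eps$, so
\[
\sum_{k>i}P_k(\x)\ge-\beta_iT_i-\eps .
\]
The left side exceeds $\sum_{k>i}\Real s_k$ by at most $7\eps$. Also $\eps/\beta_i\le g\delta^2$ by the choice of $N$. Hence $T_i\ge\bar T_i-32g\delta^2$.

On each line $r=1+O(\delta)$ and $\tau,\theta_e=O(\delta)$. Dividing by $r$ and expanding, we get
\[
g\tau+\theta_e\ge\bar T_i-32g\delta^2-O(\delta^3).
\]
The left sides telescope along the path. So, for small $\delta_0$,
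\begin{align*}
2m&\ge\frac g2\log\frac{u_0}{u_{3N}}+\theta_0-\theta_{3N}\\
&\ge N\delta^2\big(\tfrac13-96g-O(\delta)\big)\ge\frac{N\delta^2}{5}.
\end{align*}
This proves the first part.

For the lossless variant take $g=0$, all $\beta_i=1$, and $N=\lfloor\delta^2/(100\eps)\rfloor$. Then $T_i\ge\bar T_i-\eps-\eps\Upsilon\ge\bar T_i-0.032\,\delta^2$, and the same sum gives $m\ge N\delta^2/10$.

\section{Proof of Theorem \ref{thm:lower}, Part 2}\label{app:hard}
We use the following result \cite{BK}. There is a rational $\eta>0$ such that, given a $3$-regular graph with $M$ edges and a number $A$, it is NP-hard to distinguish a maximum cut of size at least $A$ from one of size at most $A-\eta M$. We encode cuts by a bilinear form, as Alon and Naor did for the cut norm \cite{AN}.

Color the graph properly with colors $c_i\in\{2,4,6,8\}$, which can be done greedily. Each vertex $i$ becomes a bus with cost $c_i$ and $|u_i-1|\le\delta$. We add the following elements.
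\begin{itemize}
\item For each edge $ik$, add a bus $o$ with cost $(c_i+c_k)/2$ and $u_o=1$. Join it to $i$ and to $k$ by lines with $\beta=2/|c_i-c_k|$ and angle limit $\delta$.
\item For each edge $ik$, add a {\em weak} line from $i$ to $k$ with $\beta=\delta^2$ and angle limit $0$.
\item For each vertex $i$, let $n_i=\sum_{k\sim i}\sign(c_i-c_k)$, summed over its three neighbors in the graph. Attach to $i$ a pendant bus with cost $c_i+\sign(n_i)$ and $u=1$, by a line with $\beta=|n_i|$ and angle limit $0$.
\end{itemize}
If the graph is disconnected, chain its components by further weak lines between pendant buses. Choose $\mc C$ so large that it is never active.

Let $m\le\delta^2$ and $\x\in\mc X(m)$. By \eqref{eq:T}, the cost is
\[
\sum_{\text{lines }(i,k)}\beta\Big[\tfrac g2(c_i+c_k)\ell_e+(c_i-c_k)T\Big].
\]
The loss terms contribute $O(g\delta^2M)$, and the weak lines contribute $O(\delta^3M)$. On the remaining lines, the terms linear in $\mathbf u$ sum to
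\[
\frac g2\sum_i(u_i-1)\sum_{k}\beta_{ik}(c_i-c_k).
\]
The inner sum is $n_i-n_i=0$ at a vertex bus, and $|u_i-1|\le m$ at every other bus. So these terms contribute $O(mM)$, as do the sine terms of the pendant lines.

Finally, take an edge $ik$ with $c_i>c_k$. Since $|\theta_i-\theta_k|\le m$, the sine terms of its two lines sum to
\begin{multline*}
\sqrt{u_iu_o}\sin(\theta_i-\theta_o)-\sqrt{u_ku_o}\sin(\theta_k-\theta_o)\\
=\tfrac12(u_i-u_k)(\theta_i-\theta_o)+O(m+\delta^3).
\end{multline*}
Let $\mathrm{mc}$ be the size of a maximum cut. The convex function $\sum_{ik}|u_i-u_k|$ attains its maximum over the voltage box at a corner, so it is at most $2(\delta+m)\,\mathrm{mc}$. The main terms therefore sum to at least $-(\delta+m)^2\,\mathrm{mc}$.

The value $-\delta^2\,\mathrm{mc}$ is attained in $\mc X(0)$. Set $u_i=1\pm\delta$ according to a maximum cut, set $\theta_o=\delta\sign(u_i-u_k)$, and set all other angles to zero. Hence there is an absolute constant $C_0\ge1$, independent of $g$, such that $\Upsilon\le C_0M$ and
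\[
|J(m)+\delta^2\,\mathrm{mc}|\le C_0(g\delta^2+m+\delta^3)M .
\]
Choose $g$, $c$ and $\delta_0$ at most $\eta/(20C_0)$, and small enough for the first part. Put $J^*=-\delta^2A+\eta\delta^2M/5$. If $\mathrm{mc}\ge A$, then $J(0)\le J^*$. If $\mathrm{mc}\le A-\eta M$, then
\[
J(c\delta^2)\ge J^*+\tfrac35\eta\delta^2M>J^*+c\delta^2\Upsilon .
\]
This proves the second part.

\begin{thebibliography}{99}
\bibitem{Bukhsh} W. A. Bukhsh, A. Grothey, K. I. M. McKinnon, and P. A. Trodden, ``Local solutions of the optimal power flow problem,'' {\em IEEE Trans. Power Syst.}, vol. 28, no. 4, 2013.
\bibitem{Lehmann} K. Lehmann, A. Grastien, and P. Van Hentenryck, ``AC-feasibility on tree networks is NP-hard,'' {\em IEEE Trans. Power Syst.}, vol. 31, no. 1, 2016.
\bibitem{BV} D. Bienstock and A. Verma, ``Strong NP-hardness of AC power flows feasibility,'' {\em Oper. Res. Lett.}, vol. 47, no. 6, 2019.
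\bibitem{LL} J. Lavaei and S. H. Low, ``Zero duality gap in optimal power flow problem,'' {\em IEEE Trans. Power Syst.}, vol. 27, no. 1, 2012.
\bibitem{Gopinath} S. Gopinath {\em et al.}, ``Proving global optimality of ACOPF solutions,'' {\em Electr. Power Syst. Res.}, vol. 189, 2020.
\bibitem{MH} D. K. Molzahn and I. A. Hiskens, ``A survey of relaxations and approximations of the power flow equations,'' {\em Found. Trends Electr. Energy Syst.}, vol. 4, 2019.
\bibitem{ZT} B. Zhang and D. Tse, ``Geometry of injection regions of power networks,'' {\em IEEE Trans. Power Syst.}, vol. 28, no. 2, 2013; arXiv:1107.1467.
\bibitem{Bose} S. Bose, D. F. Gayme, K. M. Chandy, and S. H. Low, ``Quadratically constrained quadratic programs on acyclic graphs with application to power flow,'' {\em IEEE Trans. Control Netw. Syst.}, vol. 2, no. 3, 2015.
\bibitem{LTZ} J. Lavaei, D. Tse, and B. Zhang, ``Geometry of power flows and optimization in distribution networks,'' {\em IEEE Trans. Power Syst.}, vol. 29, no. 2, 2014.
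\bibitem{Gan} L. Gan, N. Li, U. Topcu, and S. H. Low, ``Exact convex relaxation of optimal power flow in radial networks,'' {\em IEEE Trans. Autom. Control}, vol. 60, no. 1, 2015.
\bibitem{ZL} F. Zhou and S. H. Low, ``Conditions for exact convex relaxation and no spurious local optima,'' arXiv:2102.11946, 2021.
\bibitem{FL} M. Farivar and S. H. Low, ``Branch flow model: Relaxations and convexification, Parts I and II,'' {\em IEEE Trans. Power Syst.}, vol. 28, no. 3, 2013.
\bibitem{SL} S. Sojoudi and J. Lavaei, ``Convexification of optimal power flow problem by means of phase shifters,'' in {\em Proc. IEEE SmartGridComm}, 2013.
\bibitem{MSL} R. Madani, S. Sojoudi, and J. Lavaei, ``Convex relaxation for optimal power flow problem: Mesh networks,'' {\em IEEE Trans. Power Syst.}, vol. 30, no. 1, 2015.
\bibitem{Low} S. H. Low, ``Convex relaxation of optimal power flow, Part II: Exactness,'' {\em IEEE Trans. Control Netw. Syst.}, vol. 1, no. 2, 2014.
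\bibitem{BM} D. Bienstock and G. Mu\~noz, ``LP formulations for polynomial optimization problems,'' {\em SIAM J. Optim.}, vol. 28, no. 2, 2018.
\bibitem{Lee} D. Lee, K. Turitsyn, D. K. Molzahn, and L. A. Roald, ``Feasible path identification in optimal power flow with sequential convex restriction,'' arXiv:1906.09483, 2019.
\bibitem{MM} S. Mhanna and P. Mancarella, ``An exact sequential linear programming algorithm for the optimal power flow problem,'' arXiv:2107.05164, 2021.
\bibitem{LH} B. C. Lesieutre and I. A. Hiskens, ``Convexity of the set of feasible injections and revenue adequacy in FTR markets,'' {\em IEEE Trans. Power Syst.}, vol. 20, no. 4, 2005.
\bibitem{Hanson} M. A. Hanson, ``On sufficiency of the Kuhn--Tucker conditions,'' {\em J. Math. Anal. Appl.}, vol. 80, 1981.
\bibitem{BH} K. Bestuzheva and H. Hijazi, ``Invex optimization revisited,'' arXiv:1707.01554, 2017.
\bibitem{Moser} J. Moser, ``On Harnack's theorem for elliptic differential equations,'' {\em Comm. Pure Appl. Math.}, vol. 14, 1961.
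\bibitem{FW} M. Frank and P. Wolfe, ``An algorithm for quadratic programming,'' {\em Naval Res. Logist. Quart.}, vol. 3, 1956.
\bibitem{Jaggi} M. Jaggi, ``Revisiting Frank--Wolfe: Projection-free sparse convex optimization,'' in {\em Proc. ICML}, 2013.
\bibitem{Hogan} W. W. Hogan, ``Contract networks for electric power transmission,'' {\em J. Regul. Econ.}, vol. 4, 1992.
\bibitem{BK} P. Berman and M. Karpinski, ``On some tighter inapproximability results,'' in {\em Proc. ICALP}, 1999.
\bibitem{AN} N. Alon and A. Naor, ``Approximating the cut-norm via Grothendieck's inequality,'' {\em SIAM J. Comput.}, vol. 35, no. 4, 2006.
\end{thebibliography}
\end{document}
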